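\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\N}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\B}{\mathcal B}
\newcommand{\A}{\mathbb A}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\m}{\mathbf m}
\newcommand{\tx}{\tilde x}
\newcommand{\tO}{\tilde\Omega}

\begin{document}

\title[Imaginary crystal bases and global bases]{Reduced imaginary Verma modules, crystal bases and global bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every untwisted quantum affine algebra we show that the reduced imaginary Verma modules have crystal bases which the Kashiwara operators preserve without signs, and that these lift to global bases. The crystal lattice is unique up to a scalar, and the crystal is the set of all rigged configurations. More generally, for the negative current algebra attached to a symmetrizable Cartan matrix $(a_{ij})$, we prove that a crystal lattice exists if and only if one of $a_{ij}$, $a_{ji}$ divides the other for every pair of adjacent vertices.
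\end{abstract}
\maketitle

\section{Introduction}

This paper constructs crystal bases and global bases for the reduced imaginary Verma modules of all untwisted quantum affine algebras. The construction can be attempted for the affinization of any symmetrizable Kac--Moody algebra, and we determine exactly when it succeeds.

Let $\mathfrak g$ be a simple Lie algebra and $\widehat{\mathfrak g}$ its untwisted affinization. The roots $\alpha+k\delta$, with $\alpha$ a positive root of $\mathfrak g$ and $k\in\Z$, together with the positive imaginary roots, define a nonstandard Borel subalgebra of $\widehat{\mathfrak g}$. Induction from it gives the imaginary Verma modules \cite{Fut}, whose quantization began in \cite{CFKM}. At level zero the quantized module has a reduced quotient $\tilde M_q(\lambda)$. This quotient is free of rank one over the algebra $\N_q^-$ generated by the Drinfeld generators $x^-_{i,m}$. It has infinite dimensional weight spaces, and the theory of Kashiwara \cite{Kas} and Lusztig \cite{Lus} does not apply to it directly.

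Cox, Futorny and Misra introduced operators $\Omega_\psi$ and $\Omega_\phi$ on $\N_q^-$ in \cite{CFM10,CFM13}. For $\mathfrak g=\mathfrak{sl}(2)$ they proved in \cite{CFM15} that $\tilde M_q(\lambda)$ has a crystal-like basis, called an imaginary crystal basis; see also \cite{CFM18}. Their operators preserve this basis only up to sign. Arias, Futorny and Misra \cite{AFM24} extended the construction to all untwisted types, using a twisted concatenation product defined case by case on monomials. They constructed Kashiwara algebras of twisted type in \cite{AFM26}. These papers do not construct global bases. Independently, Lin \cite{Lin} defined Kashiwara operators on the current algebra of any symmetrizable Kac--Moody algebra and conjectured that they generate a crystal basis. For $\mathfrak{sl}(2)$, canonical bases of the current algebra or of a completion are known from geometry \cite{Sch,SVV}.

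Here we work with the current algebra $\N$ of an arbitrary symmetrizable Cartan matrix; in finite type it is $\N_q^-$. The unmodified operators of \cite{CFM15} preserve no lattice once $\mathfrak g$ has rank at least two (Remark~\ref{why}). We therefore use operators $\tx_{i,m}$, $\tO_{i,m}$ obtained from $\Omega_\phi$ by Kashiwara's divided power procedure. They extend Lin's operators, and they differ from those of \cite{CFM15,AFM24} even for $\mathfrak{sl}(2)$. Our main result, Theorem~\ref{main}, says that $\N$ has a crystal lattice if and only if
\begin{equation}\label{D}
\text{$a_{ij}$ divides $a_{ji}$, or $a_{ji}$ divides $a_{ij}$, whenever $a_{ij}<0$.}\tag{D}
\end{equation}
This condition holds in all finite, affine and symmetric types. When it holds, the lattice is unique up to a scalar. It carries a crystal basis indexed by all rigged configurations, and this basis lifts to a bar invariant basis of the dual of the divided power form. If the Dynkin diagram is bipartite, no signs occur. In particular all of this applies to $\tilde M_q(\lambda)$ for every untwisted $\widehat{\mathfrak g}$ (Corollary~\ref{verma}). The theorem also decides Lin's crystal basis conjecture for $\N$ (Remark~\ref{lin}). We do not treat twisted types.

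The proof uses several known ideas. We realize $\N$ as a Feigin--Odesskii shuffle algebra \cite{Enr,NT} and filter it by specialization, as in \cite{FS}. Residues and divisibility conditions along geometric progressions were used for symmetric Cartan matrices by Negu\c t \cite{Neg}, and integral forms defined by divisibility appear in \cite{Tsy}. For one color, our formula for the bilinear form is a version of the Plancherel formulas in \cite{HO,BCPS}. The lifts in Sections 6 and 7 are modelled on the resolutions of nilpotent orbit closures used in work on the Lusztig--Vogan bijection \cite{Ost,Bez,Ach}. Rigged configurations come from the Bethe ansatz of Kerov, Kirillov and Reshetikhin, and certain of them model $B(\infty)$ \cite{SS}.

Section 2 fixes notation. Section 3 introduces the $\Omega$-operators and the Kashiwara operators. In Section 4 we specialize elements of $\N$ to strings, and in Section 5 we express the bilinear form through these specializations. Section 6 constructs the global basis. Section 7 compares it with ordered monomials in one color and identifies the integral form. The main theorem is stated and proved in Section 8.

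\section{Notation}

\subsection{}
Let $(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix, with $I$ finite. Let $d_i$ be positive integers such that $d_{ij}=(\alpha_i|\alpha_j)=d_ia_{ij}$ is symmetric. Write $i\sim j$ if $a_{ij}<0$. In that case $-d_{ij}$ is a positive common multiple of $d_i$ and $d_j$, and \eqref{D} asks that one of $d_i,d_j$ divide the other.

Put $\K=\Q(q)$, $\A=\Z[q,q^{-1}]$, $q_i=q^{d_i}$ and $[k]_i=(q_i^k-q_i^{-k})/(q_i-q_i^{-1})$. Let $\A_0\subset\K$ be the ring of functions regular at $q=0$.

Fix signs $o_i$ for $i\in I$, and signs $\epsilon_{ij}=-\epsilon_{ji}$ for $i\sim j$. If the graph $(I,\sim)$ is bipartite, we choose them so that $\epsilon_{ij}=o_j=-o_i$ for all $i\sim j$.

\subsection{}
For $\beta=\sum n_i\alpha_i$ with $n_i\ge0$, let $Z=\bigsqcup_iZ_i$ be a set of variables, where $Z_i$ consists of $n_i$ variables of \emph{color} $i$. Let $S_\beta=\prod S_{n_i}$ and $\Lambda_\beta=\K[Z^{\pm1}]^{S_\beta}$. For $z,w$ of colors $i,j$ set
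\[
\zeta(z,w)=\begin{cases}(q_iw-q_i^{-1}z)/(w-z)&\text{if }i=j,\\ \epsilon_{ij}(w-q^{-d_{ij}}z)&\text{if }i\sim j,\\ 1&\text{otherwise.}\end{cases}
\]
For sets of variables, $\zeta(Y,Y')$ denotes the product of the $\zeta(z,w)$ over $z\in Y$, $w\in Y'$. The space $\bigoplus_\beta\Lambda_\beta$ is an associative algebra under the shuffle product
\[
(fg)(Z)=\sum_{Z=Y\sqcup Y'}f(Y)\,g(Y')\,\zeta(Y,Y').
\]
Let $\N=\bigoplus\N_\beta$ be the subalgebra generated by the elements $x_{i,m}=z^m\in\Lambda_{\alpha_i}$ for $i\in I$, $m\in\Z$. A product of generators is called a \emph{word}. The \emph{weight spaces} of $\N$ are the homogeneous components of the $\N_\beta$.

\subsection{}\label{fin}
Suppose that the Cartan matrix is that of a simple Lie algebra $\mathfrak g$. Let $\N_q^-$ be the $\K$-subalgebra of $U_q(\widehat{\mathfrak g})/(\gamma^{1/2}-1)$ generated by the $x^-_{i,m}$. For an integral weight $\lambda$ of level zero, $\tilde M_q(\lambda)$ is the module generated by a vector $v_\lambda$ of weight $\lambda$ subject to $x^+_{i,m}v_\lambda=0$ for $m\in\Z$ and $h_{i,l}v_\lambda=0$ for $l\ne0$. We use two known facts.
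\begin{enumerate}[(a)]
\item The map $f\mapsto fv_\lambda$ is a bijection $\N_q^-\to\tilde M_q(\lambda)$. This follows from the triangular decomposition \cite{Her}.
\item The map $x^-_{i,m}\mapsto x_{i,m}$ is an isomorphism $\N^-_q\to\N$. This is the injectivity of the shuffle realization \cite{NT}.
\end{enumerate}
The function $\zeta$ is normalized differently in \cite{NT}. This does not matter, since by Proposition~\ref{comm} below the relations among the generators depend only on the ratios $\zeta(w,z)/\zeta(z,w)$.

Thus $\tilde M_q(\lambda)$ is identified with $\N$, compatibly with weight spaces. Bases over the larger fields used in \cite{CFM15,AFM24} are obtained by extension of scalars.

\section{$\Omega$-operators and Kashiwara operators}

Condition \eqref{D} is not needed in this section. For $z$ of color $i$, define $\Omega_{i,m}:\Lambda_{\beta+\alpha_i}\to\Lambda_\beta$ by the expansion at $z=0$
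\[
\frac{f(z,Z)}{\zeta(z,Z)}=\sum_{m\in\Z}(\Omega_{i,m}f)(Z)\,z^m.
\]
Put $\Omega_{i,m}f=0$ if $f$ has no variable of color $i$. Let $\sum_{r\ge0}g_{ij}(r)t^r$ be the Taylor series of $(q^{d_{ij}}t-1)/(t-q^{d_{ij}})$.

\begin{prop}\label{comm}
The operators $\Omega_{i,m}$ preserve $\N$, their common kernel is $\K\cdot1$, and
\begin{equation}\label{Ox}
\Omega_{i,m}x_{j,n}=\delta_{ij}\delta_{mn}+\sum_{r\ge0}g_{ij}(r)\,x_{j,n-r}\Omega_{i,m-r}.
\end{equation}
\end{prop}

\begin{proof}
In the shuffle product $(x_{j,n}f)(z,Z)$, separate the term in which $z$ is given to the first factor, and divide by $\zeta(z,Z)$. Since $\zeta(w,z)/\zeta(z,w)=\sum_r g_{ij}(r)(z/w)^r$, we get \eqref{Ox}. This relation shows that $\N$ is preserved. The statement on the kernel is clear from the definition.
\end{proof}

So $\Omega_{i,m}$ is the operator $\Omega_{\phi_i}(-m)$ of \cite{CFM13} at $\gamma=1$.

Let $\N^{i,m}\subset\N$ be the common kernel of the $\Omega_{i,r}$ with $r<m$. Equivalently, $f\in\N^{i,m}$ if the variables of color $i$ occur in $f$ only with exponents at least $m$. For such $f$, let $f_m$ be the coefficient of $z^m$ in $f(z,Z)$. Then
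\begin{equation}\label{low}
\Omega_{i,m}f=f_m(Z)/\zeta(0,Z).
\end{equation}

The letter $\m$ denotes a finite multiset of integers $m_1\le\dots\le m_n$, with sum $|\m|$ and multiplicities $n_r(\m)$. Put
\[
[\m]_i!=\prod_r[n_r(\m)]_i!,\qquad y_i^{(\m)}=o_i^{|\m|}\,x_{i,m_1}\cdots x_{i,m_n}/[\m]_i!.
\]

\begin{prop}\label{dec}
Fix $i$ and $m$. Every $f\in\N$ is uniquely a finite sum
\begin{equation}\label{decomp}
f=\sum_{\m}y_i^{(\m)}f_\m,\qquad f_\m\in\N^{i,m},
\end{equation}
over multisets $\m$ whose entries are less than $m$.
\end{prop}

\begin{proof}
The first step is taken from \cite{Lin}. By \eqref{Ox} and \eqref{low}, both $x_{i,r}$ and $\Omega_{i,r}$ preserve $\N^{i,r}$. On this space $\Omega_{i,r}x_{i,r}=1+q_i^{-2}x_{i,r}\Omega_{i,r}$, and $\Omega_{i,r}$ is locally nilpotent with kernel $\N^{i,r+1}$. By \cite[Lemma 16.1.2]{Lus} we get $\N^{i,r}=\bigoplus_{k\ge0}x_{i,r}^k\N^{i,r+1}$, where each $x_{i,r}^k$ is injective. Moreover
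\begin{equation}\label{boson}
\Omega_{i,r}x_{i,r}^kh=q_i^{1-k}[k]_i\,x_{i,r}^{k-1}h\qquad(h\in\N^{i,r+1}).
\end{equation}
Any $f$ lies in some $\N^{i,r}$ with $r\le m$. Apply the decomposition for $r,r+1,\dots,m-1$ in turn.
\end{proof}

For $r\in\Z$, choose $m>r$ and define the \emph{Kashiwara operators} by
\[
\tx_{i,r}f=\sum_\m y_i^{(\m\cup r)}f_\m,\qquad \tO_{i,r}f=\sum_{\m\ni r}y_i^{(\m\setminus r)}f_\m,
\]
where one copy of $r$ is added or removed. By the construction of \eqref{decomp} they do not depend on $m$. Clearly $\tO_{i,r}\tx_{i,r}=1$. We write $P_{i,m}$ for the projection $f\mapsto f_\emptyset$ onto $\N^{i,m}$.

\begin{lem}\label{expand}
Let $f\in\N_\beta$, $n=n_i$ and $Z'=Z\setminus Z_i$. Expanding in increasing total degree in $Z_i$, we have
\[
\frac{f}{\zeta(Z_i,Z')}=\sum_{m_1\le\dots\le m_n}y_i^{(\m)}(Z_i)\,\bigl(\tO_{i,m_n}\cdots\tO_{i,m_1}f\bigr)(Z').
\]
\end{lem}

\begin{proof}
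Let $f\in\N^{i,r}$ and use \eqref{decomp} with $m\ge r$. If $\m$ has $n$ entries, then $f_\m=\tO_{i,m_n}\cdots\tO_{i,m_1}f$, and the corresponding term is $y_i^{(\m)}(Z_i)f_\m(Z')\zeta(Z_i,Z')$. All monomials of the other terms have degree at least $m+(n-1)r$ in $Z_i$. Let $m$ tend to infinity.
\end{proof}

\begin{rem}\label{why}
If $i\sim j$, the relations for $\Omega_\psi$ in \cite{AFM24} give
\[
\Omega_{\psi_j}(0)\Omega_{\psi_i}(0)x^-_{j,0}x^-_{i,0}v_\lambda=q^{d_{ij}}v_\lambda .
\]
Since $d_{ij}<0$, no $\A_0$-lattice is stable under the unmodified operators $x^-$ and $\Omega_\psi$.
\end{rem}

\section{Strings and rigged configurations}

\subsection{}
A \emph{string} $s$ of color $i_s=i$, length $k_s=k$ and center $u_s$ is the sequence of \emph{members} $q^xu_s$, where $x$ runs in increasing order through
\[
X_s=\{d_i(1-k),\,d_i(3-k),\dots,d_i(k-1)\}.
\]
A \emph{configuration} of weight $\beta$ is a tuple $\nu=(\nu^i)_{i\in I}$, where $\nu^i$ is a partition of $n_i$. We regard it as a family of strings, one for each part, whose centers are independent variables. Configurations of weight $\beta$ are ordered by dominance in each color. The group $S_\nu$ permutes the centers of strings of equal color and length.

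Substituting the members of the strings for $Z$ in $f\in\Lambda_\beta$ gives $f_\nu\in\K[u^{\pm1}]^{S_\nu}$. If all strings have length one, then $f_\nu=f$.

A \emph{rigged configuration} $b$ of \emph{shape} $\nu$ attaches an arbitrary integer $J_s$ to each string $s$, up to the action of $S_\nu$. Let $\B$ be the set of all rigged configurations. For each color $i$ and length $k$, form the Laurent Schur polynomial in the corresponding variables $o_iu_s$ whose highest weight is the decreasing arrangement of their riggings. Let $\chi_b$ be the product of these polynomials. The $\chi_b$ of shape $\nu$ form a basis of $\Z[u^{\pm1}]^{S_\nu}$.

If the variable $z$ and the string $t$ have color $i$, and $l=k_t$, then
\begin{equation}\label{tele}
\zeta(z,t)=q_i^{-l}\,\frac{z-q_i^{l+1}u_t}{z-q_i^{1-l}u_t},\qquad
\zeta(t,z)=q_i^{l}\,\frac{z-q_i^{-l-1}u_t}{z-q_i^{l-1}u_t}.
\end{equation}
At $z=q_i^{l+1}u_t$ the second expression equals $[l+1]_i$. Hence
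\begin{equation}\label{fact}
\prod_{z\text{ before }w\text{ in }s}\zeta(z,w)=[k_s]_{i_s}!.
\end{equation}
Put $[\nu]!=\prod_s[k_s]_{i_s}!$ and define the integral form
\[
\N_\A=\bigoplus_\beta\{f\in\N_\beta\mid f_\nu\in[\nu]!\,\A[u^{\pm1}]\text{ for all }\nu\}.
\]
Proposition~\ref{dual} will describe it without reference to strings.

\subsection{}
We attach a Laurent polynomial $D_{st}=D_{ts}$ to each pair of distinct strings. Write
\[
\{h\}_{st}=u_s/u_t+u_t/u_s-q^h-q^{-h}=(u_t-q^hu_s)(u_t-q^{-h}u_s)/(u_su_t).
\]
If $s$ and $t$ have the same color $i$, put
\[
D_{st}=\prod_{p=1}^{\min(k_s,k_t)}\{d_i(|k_s-k_t|+2p)\}_{st}.
\]
If they have colors $i\sim j$, let $c=-d_{ij}$ and $E_e=\{(x,y)\in X_s\times X_t\mid x-y=e\}$. Note that $|E_e|=|E_{-e}|$, and that
\begin{equation}\label{zst}
\zeta(s,t)=\prod_{h\in\Z}\bigl(\epsilon_{ij}(u_t-q^hu_s)\bigr)^{|E_{h-c}|}.
\end{equation}
In this case put
\[
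D_{st}=\prod_{h\in\Z}\bigl(\epsilon_{ij}(u_t-q^hu_s)\bigr)^{|E_{|h|+c}|},\qquad N_{st}=\sum_{-c<e\le c}|E_e|.
\]
In finite type $N_{st}=\min(d_ik_s,d_jk_t)/\min(d_i,d_j)$. For distinct nonadjacent colors put $D_{st}=1$ and $N_{st}=0$. Finally let
\[
\kappa(\beta)=\sum_id_i\binom{n_i}2,\qquad D_\nu=q^{\kappa(\beta)}[\nu]!\prod_{\{s,t\}}D_{st},\qquad \phi_\nu(f)=f_\nu/D_\nu .
\]

Let $R_\nu=\Q[u^{\pm1}]((q))$ and $R^0_\nu=\Q[u^{\pm1}][[q]]$. The binomials $u_t-q^hu_s$ with $h\neq0$ are invertible in $R_\nu$. For colors $i\sim j$ we have
\begin{equation}\label{ratio}
\frac{\zeta(s,t)}{D_{st}}=\prod_{h>0}\bigl(\epsilon_{ij}(u_t-q^hu_s)\bigr)^{|E_{h-c}|-|E_{h+c}|}\equiv(\epsilon_{ij}u_t)^{N_{st}}\mod qR^0_\nu.
\end{equation}

\emph{From here to the end of Section 7 we assume \eqref{D}.}

\begin{prop}\label{div}
Let $f\in\N_\beta$ and let $\nu$ have weight $\beta$.
\begin{enumerate}[(i)]
\item If $s,t$ have different colors, then $D_{st}$ divides $f_\nu$. Hence $\phi_\nu(f)\in R_\nu$.
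\item If $f_\mu=0$ for all $\mu>\nu$, then $\phi_\nu(f)\in\K[u^{\pm1}]^{S_\nu}$. If also $f\in\N_\A$, then $\phi_\nu(f)\in\A[u^{\pm1}]^{S_\nu}$.
\item Every word lies in $\N_\A$.
\end{enumerate}
\end{prop}

\begin{proof}
For (i) and (iii) let $f$ be a word. Then $f_\nu$ is a sum over arrangements of the members of the strings in a row. Each term is a monomial times the product of the $\zeta(z,w)$ with $z$ to the left of $w$. Since $\zeta(q_i^2z,z)=0$ in color $i$, a term vanishes unless the members of each string appear in their own order. By \eqref{fact}, $f_\nu$ times a product of binomials $u_t-q^hu_s$ lies in $[\nu]!\A[u^{\pm1}]$. Gauss's lemma gives (iii).

Let $s,t$ have colors $i\sim j$. By symmetry in $s$ and $t$, it suffices for (i) to show that for $h\le0$ each nonzero term vanishes to order at least $|E_{h-c}|$ along $u_t=q^hu_s$. Let $Y\subset X_s\times X_t$ be the set of $(x,y)$ such that $q^yu_t$ stands to the left of $q^xu_s$. It is stable under increasing $x$ and under decreasing $y$. The order of vanishing is
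\[
|E_{h-c}\setminus Y|+|E_{h+c}\cap Y|.
\]
So it is enough to find $a,a'\ge0$ such that $(x,y)\mapsto(x+a,y-a')$ maps $E_{h-c}$ into $E_{h+c}$.

Assume $E_{h-c}\ne\emptyset$. Let $x_1$ be its largest first coordinate and $y_1$ its smallest second coordinate. Put $\xi=\max X_s$ and $\eta=\max X_t$. Then $A=\xi-x_1\in2d_i\Z_{\ge0}$ and $A'=\eta+y_1\in2d_j\Z_{\ge0}$. From $x_1\le\eta+h-c$ and $y_1\ge-\xi-h+c$ we obtain $A+A'\ge2c-2h\ge2c$. If $d_i$ divides $d_j$, take $a'=\min(A',2c)$ and $a=2c-a'$. If $d_j$ divides $d_i$, take $a=\min(A,2c)$ and $a'=2c-a$. In both cases $a\in2d_i\Z$, $a'\in2d_j\Z$, $0\le a\le A$ and $0\le a'\le A'$. This proves (i).

For (ii), let $s,t$ have color $i$ and lengths $k\ge l$. Suppose $u_t=q_i^{\pm(k-l+2p)}u_s$ with $1\le p\le l$. Then the members of $s$ and $t$ can be regrouped into strings of lengths $k+p$ and $l-p$. This gives a configuration $\mu>\nu$, so $f_\nu$ vanishes there. Thus $D_{st}$ divides $f_\nu$. The various $D_{st}$ are pairwise coprime and primitive, and (ii) follows.
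\end{proof}

\section{The bilinear form}

Choose a total order on $I$. Put $\Delta=\prod_{i<j}\zeta(Z_i,Z_j)$ and $\pi_\nu(f)=f_\nu/\Delta_\nu$. By Proposition~\ref{div}(i) and \eqref{ratio}, for $f\in\N_\beta$ the poles of $\pi_\nu(f)$ at nonzero values of the centers lie on the divisors
\begin{equation}\label{poles}
u_t=q^hu_s,\qquad h>0,\quad i_s<i_t.
\end{equation}
Let $\vee$ denote inversion of all variables other than $q$. On symmetric functions it commutes with specialization to strings. Let $\operatorname{CT}:R_\nu\to\Q((q))$ be the constant term in the centers. Set
\[
W_\nu=\frac1{|S_\nu|}\prod_s\frac{(q_{i_s}^{-1}-q_{i_s})^{k_s-1}}{[k_s]_{i_s}}\prod_{\{s,t\},\ i_s=i_t}\omega_{st},\qquad
\omega_{st}=\frac{\{d_{i_s}(k_s-k_t)\}_{st}}{\{d_{i_s}(k_s+k_t)\}_{st}}.
\]
We declare distinct $\N_\beta$ orthogonal, and for $f,g\in\N_\beta$ we define
\begin{equation}\label{form}
(f,g)=\sum_\nu\operatorname{CT}\bigl(W_\nu\,\pi_\nu(f)^\vee\,\pi_\nu(g)\bigr).
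\end{equation}

\begin{prop}\label{planch}
The form \eqref{form} is symmetric and independent of the order on $I$. Distinct weight spaces are orthogonal, and
\[
(1,1)=1,\qquad (x_{i,m}f,g)=(f,\Omega_{i,m}g).
\]
In particular the form takes values in $\K$.
\end{prop}

\begin{proof}
Symmetry and orthogonality hold because $W_\nu^\vee=W_\nu$ and $W_\nu$ has degree zero. For different colors $\zeta(z,w)\zeta(z,w)^\vee$ is symmetric in $z,w$, so $\Delta\Delta^\vee$ does not depend on the order. To prove adjointness we may therefore take $i$ to be the least color. We may also take $q$ to be a small positive real number, so that $\operatorname{CT}$ is the average over the torus $|u_s|=1$.

Consider first the left side. In color $i$ we have $\zeta(z,w)^\vee=\zeta(w,z)$, so
\[
(x_{i,m}f/\Delta)^\vee=\sum_{z\in Z_i}z^{-m}\,(f/\Delta)^\vee(Z\setminus z)\,\zeta(Z_i\setminus z,z).
\]
On strings, a term survives only if $z$ is the last member of its string. Thus $(x_{i,m}f,g)$ is a sum over configurations with a marked string of color $i$. Denote the length of that string by $k+1$, where $k\ge0$.

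On the right side, $\pi_\mu(\Omega_{i,m}g)$ is the integral over a small circle of
\[
z^{-m}\,\pi_{\mu\cup\{z\}}(g)\prod_{t\in\mu,\ i_t=i}\zeta(z,t)^{-1}\ \frac{dz}{2\pi\sqrt{-1}\,z}.
\]
For generic centers, move the circle to $|z|=1$. By \eqref{poles} and \eqref{tele}, the only poles crossed are at $z=q_i^{k+1}u_s$, where $s\in\mu$ has color $i$ and length $k\ge1$. At such a pole, minus the residue of $\zeta(z,s)^{-1}dz/z$ is $q_i^{-k}-q_i^k$. We regard the integral over $|z|=1$ as the case $k=0$.

Both sides are now sums over $k\ge0$ and over the configuration $\rho$ of unmarked strings. On each side, the number of choices of the marked string turns the symmetry factor into $1/|S_\rho|$. Let $s$ have color $i$, length $k$ and center $u$. Put $z=q_i^{k+1}u$ and $s^+=s\cup\{z\}$, so that $s^+$ has center $q_iu$. For $t\in\rho$ of color $i$ and length $l$, formula \eqref{tele} gives
\[
\omega_{s^+t}\,\zeta(t,z)=q_i^l\,\frac{u-q_i^{k-l}u_t}{u-q_i^{k+l}u_t}=\omega_{st}\,\zeta(z,t)^{-1},
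\]
where $\omega_{st}=1$ if $k=0$. Also $\zeta(s,z)=[k+1]_i$. Hence both sides have the same integrand, namely
\[
z^{-m}\,\pi_{\rho\cup s}(f)^\vee\,\pi_{\rho\cup s^+}(g)\,(q_i^{-1}-q_i)^k\,W_\rho\prod_{t\in\rho,\ i_t=i}q_i^{k_t}\frac{u-q_i^{k-k_t}u_t}{u-q_i^{k+k_t}u_t}.
\]
On the left it is averaged over $|u|=q_i^{-1}$. On the right it is averaged over the same circle if $k=0$, and over $|u|=1$ if $k\ge1$. The poles in $u$ of the last product and of $\pi_{\rho\cup s}(f)^\vee$ have $|u|<1$. By \eqref{poles}, the nonzero poles of $\pi_{\rho\cup s^+}(g)$ have $|q_iu|>1$. So the two averages agree.
\end{proof}

Define
\[
\cL=\bigoplus_\beta\{f\in\N_\beta\mid\phi_\nu(f)\in R_\nu^0\text{ for all }\nu\}.
\]
Reducing all the $\phi_\nu$ modulo $q$ gives an injection
\[
\Phi:\cL/q\cL\longrightarrow\bigoplus_\nu\Q[u^{\pm1}]^{S_\nu}=\bigoplus_{b\in\B}\Q\chi_b.
\]
We give the target the scalar product for which the $\chi_b$ are orthonormal.

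\begin{prop}\label{ortho}
For $f,g\in\cL$ we have $(f,g)\in\A_0$, and its value at $q=0$ is $(\Phi f,\Phi g)$. Moreover $\cL=\{f\in\N\mid(f,f)\in\A_0\}$. If a sum of pairwise orthogonal elements lies in $\cL$, then so does each summand.
\end{prop}

\begin{proof}
Substitute $\pi_\nu=\phi_\nu D_\nu/\Delta_\nu$ in \eqref{form}. We claim that
\[
|S_\nu|\,W_\nu\,(D_\nu/\Delta_\nu)(D_\nu/\Delta_\nu)^\vee\equiv\prod(1-u_s/u_t)\mod qR^0_\nu,
\]
where the product is over ordered pairs of distinct strings of equal color and length. Distribute $q^{\kappa(\beta)}$ by giving $q_i^{k(k-1)/2}$ to each string of color $i$ and length $k$, and $q_i^{kl}$ to each pair of strings of color $i$ and lengths $k,l$.

A single string then contributes $1$ modulo $q$. By \eqref{ratio}, so does a pair of different colors. For a pair of color $i$, use $\{h\}_{st}=-q^{-h}(1+O(q))$ for $h>0$. It gives
\[
(q_i^{kl}D_{st})^2=q_i^{-2\min(k,l)}(1+O(q)).
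\]
Likewise $\omega_{st}=q_i^{2\min(k,l)}(1+O(q))$ if $k\ne l$, and if $k=l$ there is the extra factor $(1-u_s/u_t)(1-u_t/u_s)$. This proves the claim. The first assertion is now the orthogonality of Schur polynomials.

Any $f\ne0$ equals $q^rf'$ with $f'\in\cL\setminus q\cL$. So $(f,f)$ has order $2r$ at $q=0$, and its leading coefficient is positive. The other assertions follow.
\end{proof}

\begin{cor}\label{stable}
The lattice $\cL$ is the sum of its weight components. It is stable under all $\tx_{i,m}$, $\tO_{i,m}$ and $P_{i,m}$.
\end{cor}

\begin{proof}
Let $h,h'\in\N^{i,m}$, and let $\m,\m'$ have entries less than $m$. Adjointness and \eqref{boson} give
\begin{equation}\label{norm}
(y_i^{(\m)}h,\,y_i^{(\m')}h')=\delta_{\m\m'}\,\gamma_\m\,(h,h'),\qquad \gamma_\m^{-1}=[\m]_i!\prod_rq_i^{\binom{n_r(\m)}2}\in1+q\Z[q].
\end{equation}
So $f\in\cL$ if and only if all the $f_\m$ in \eqref{decomp} lie in $\cL$. The first assertion holds because weight spaces are orthogonal.
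\end{proof}

\section{The global basis}

For $f\in\Lambda_\beta$ put $\bar f=q^{2\kappa(\beta)}f|_{q\mapsto q^{-1}}$. This involution fixes the $x_{i,m}$. The definition of $\zeta$ shows that $\overline{fg}=q^{(\beta|\beta')}\bar g\bar f$ for $f\in\Lambda_\beta$ and $g\in\Lambda_{\beta'}$. Hence the involution preserves $\N$. The substitution $q\mapsto q^{-1}$ reverses each string and fixes $q^{-\kappa(\beta)}D_\nu$. So $\N_\A$ is also preserved, and $\phi_\nu(\bar f)=\phi_\nu(f)|_{q\mapsto q^{-1}}$ as rational functions.

We shall use the following standard fact twice. A prime on a partition denotes its conjugate.

\begin{lem}\label{GR}
Let a finite set be divided into classes of sizes $\nu'_1\ge\nu'_2\ge\cdots$, and also into strings of sizes $\mu_1\ge\mu_2\ge\cdots$. Suppose each string meets each class at most once. Then $\mu\le\nu$. If $\mu=\nu$, each string of size $k$ meets exactly the first $k$ classes.
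\end{lem}

\begin{proof}
The first $p$ strings contain at most $\min(p,\nu'_a)$ elements of the $a$-th class, and $\sum_a\min(p,\nu_a')=\nu_1+\dots+\nu_p$. If $\mu=\nu$, equality holds for all $p$ and $a$.
\end{proof}

\begin{prop}\label{lift}
For every $\nu$ and every $\chi\in\A[u^{\pm1}]^{S_\nu}$ there is $M\in\N_\A$ such that $\phi_\nu(M)=\chi$, and $M_\mu=0$ unless $\mu\le\nu$.
\end{prop}

\begin{proof}
Match the variables $Z$ with the members of the strings of $\nu$. Put $\theta(z)=x$ if $z$ corresponds to $q^xu_s$, and let $S_\theta\subset S_\beta$ be the stabilizer of the function $\theta$. In this proof a \emph{pair} means an ordered pair $(z,w)$ of distinct variables whose colors $i,j$ satisfy $d_{ij}\ne0$. Put $p(z,w)=w-q^{-d_{ij}}z$. Call the pair \emph{admissible} if $\theta(w)-\theta(z)+d_{ij}>0$, or if this number is zero and $i<j$.

Let $Q$ be the product of the $p(z,w)$ over admissible pairs. Let $V_\theta$ be the product of the $w-z$ over pairs of equal color with $\theta(z)<\theta(w)$. For $g\in\A[Z^{\pm1}]^{S_\theta}$ set
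\[
M(g)=\sum_{\sigma\in S_\beta/S_\theta}\sigma(gQ/V_\theta).
\]

\emph{Step 1: $M(g)\in\N$.} For a total order $\prec$ on $Z$, let $\Pi_\prec$ be the product of the $p(z,w)$ over pairs with $z\prec w$. Let $V$ be the product of the Vandermonde determinants of the $Z_i$. The symmetrization of a monomial times $\Pi_\prec/V$ is a scalar multiple of a word. Since $V_\theta$ divides $V$, it suffices to show that $Q$ lies in the ideal of $\K[Z^{\pm1}]$ generated by all the $\Pi_\prec$. This can be checked locally at each point of the torus over an algebraic closure of $\K$.

At such a point, draw an arrow $w\to z$ whenever $p(z,w)$ vanishes and $(z,w)$ is not admissible. Along an arrow $z=q^{d_{ij}}w$ and $\theta(z)-\theta(w)\ge d_{ij}$, with equality only if $i\ge j$. Suppose there is an oriented cycle. The numbers $d_{ij}$ along it add up to zero, so equality holds for each of its arrows. The color is then constant along the cycle. But then every $d_{ij}$ is positive, a contradiction.

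So some total order has $w\prec z$ for every arrow $w\to z$. For this order, every factor of $\Pi_\prec$ which vanishes at the point belongs to an admissible pair. Hence $\Pi_\prec$ divides $Q$ in the local ring.

\emph{Step 2: the surviving terms.} The terms of $M(g)$ correspond to the functions $\vartheta$ in the orbit $S_\beta\theta$. Specialize to $\mu$. Since $p(q_i^2z,z)=0$ in color $i$, the term of $\vartheta$ vanishes unless $\vartheta$ increases by at least $2d_i$ at each step along each string of color $i$. For a surviving term, the factors inside the strings give $[\mu]!$ up to a power of $q$, by \eqref{fact}. As in Proposition~\ref{div}(iii), this gives $M(g)\in\N_\A$.

Fix a color $i$, and tile $d_i\Z$ by windows $\{e,e+d_i\}$ in either of the two possible ways. For $s\in\nu$ of color $i$, the set $X_s$ meets $k_s$ windows. These sets of windows are nested as the length grows. Sorting $Z_i$ by the window containing $\vartheta(z)$ therefore gives classes whose sizes are the parts of $(\nu^i)'$. By Lemma~\ref{GR}, a surviving term requires $\mu\le\nu$. If $\mu=\nu$, then $\vartheta(z)$ and $\theta(z)$ lie in the same window for both tilings, so $\vartheta=\theta$. Thus $M(g)_\nu=g_\nu\,(Q/V_\theta)_\nu$.

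\emph{Step 3: the value at $\nu$.} We compute $(Q/V_\theta)_\nu$ up to units of $\A[u^{\pm1}]$. The single strings give $[\nu]!$.

Let $s,t$ have adjacent colors $i<j$, and let $c=-d_{ij}$. Their admissible pairs come from the $(x,y)\in X_s\times X_t$ with $x-y\le-c$ or $x-y>c$. The first kind gives the factors of $D_{st}$ with $h\le0$, and the second gives those with $h>0$.

Let $s,t$ have the same color $i$. They give a quotient of products of binomials $u_t-q^hu_s$. An element $(x,y)\in X_s\times X_t$ contributes degree $2$ if $x=y$, degree $1$ if $|x-y|=d_i$, and degree $0$ otherwise. The total is $2\min(k_s,k_t)$, which is the number of binomials in $D_{st}$. By Proposition~\ref{div}(ii), $M(1)_\nu$ is a Laurent polynomial divisible by $D_{st}$. By unique factorization the quotient is $D_{st}$ up to a unit.

Hence $\phi_\nu(M(g))=g_\nu\,\phi_\nu(M(1))$, and $\phi_\nu(M(1))$ is a unit of $\A[u^{\pm1}]^{S_\nu}$.

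\emph{Step 4: the $g_\nu$ exhaust $\A[u^{\pm1}]^{S_\nu}$.} The variables of color $i$ with $\theta=d_i(k-1)$ specialize to the $q_i^{k-1}u_s$, where $s$ has color $i$ and length in $\{k,k+2,\dots\}$. So the ring of all $g_\nu$ contains $(\prod u_s)^{\pm1}$ and the coefficients of $\prod(1+Tu_s)$, with both products taken over these strings. Dividing by the same expressions for $k+2$, we obtain them for the strings of length exactly $k$. These elements generate $\A[u^{\pm1}]^{S_\nu}$.
\end{proof}

\begin{thm}\label{global}
For each $b\in\B$ there is a unique bar invariant $G(b)\in\N_\A\cap\cL$ with $\Phi(G(b))=\chi_b$. The $G(b)$ form an $\A$-basis of $\N_\A$, an $\A_0$-basis of $\cL$ and a $\K$-basis of $\N$. If $b$ has shape $\nu$, then
\begin{equation}\label{tri}
\phi_\nu(G(b))=\chi_b,\qquad G(b)_\mu=0\ \text{ unless }\mu\le\nu.
\end{equation}
\end{thm}

\begin{proof}
There are finitely many configurations of each weight. Suppose that elements $G(b')$ with the required properties, including \eqref{tri}, have been found for all shapes in a lower set $\Sigma$. By \eqref{tri} they are linearly independent. Let $f\in\N$ satisfy $f_\mu=0$ for all $\mu\notin\Sigma$. Choose $\mu$ maximal with $f_\mu\ne0$. By Proposition~\ref{div}(ii), we can make $f_\mu$ vanish by subtracting a combination of the $G(b')$ of shape $\mu$. Repeating this, we write $f$ as a combination of the $G(b')$. The coefficients lie in $\A$ if $f\in\N_\A$.

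Now let $b$ have shape $\nu$, and argue by induction with $\Sigma=\{\mu\mid\mu<\nu\}$. Take $M$ from Proposition~\ref{lift} with $\phi_\nu(M)=\chi_b$. By the first paragraph $\bar M-M=\sum a_{b'}G(b')$, with $a_{b'}\in\A$ and shapes in $\Sigma$. Since $\bar a_{b'}=-a_{b'}$, we can write $a_{b'}=p_{b'}-\bar p_{b'}$ with $p_{b'}\in\A$. After adding $\sum p_{b'}G(b')$ to $M$, we may assume $\bar M=M$.

Run through the $\mu<\nu$ from the top, in a total order refining dominance. At each stage $\phi_\mu(M)\in\Z[u^{\pm1}]^{S_\mu}((q))$, and only finitely many $\chi_{b'}$ occur in it with nonpositive powers of $q$. Subtract a combination of these $G(b')$, with bar invariant coefficients in $\A$, so that $\phi_\mu(M)\in qR^0_\mu$. By \eqref{tri} this does not affect the earlier stages. The result is $G(b)$.

By the first paragraph the $G(b)$ form bases of $\N$ and $\N_\A$. They lie in $\cL$ and are independent modulo $q\cL$, so they form an $\A_0$-basis of $\cL$. Consequently a bar invariant element of $\N_\A\cap\cL$ is a $\Z$-linear combination of them. This gives uniqueness.
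\end{proof}

In particular $\Phi$ is bijective. From now on we identify $b$ with $\Phi^{-1}(\chi_b)$, so that $\B$ is a basis of $\cL/q\cL$.

\section{The case of one color}

Fix $i$ and let $\beta=n\alpha_i$. Order the multisets $\m$ with $n$ entries by dominance of their decreasing arrangements. Each has only finitely many predecessors. Put $y^*_\m=\gamma_\m^{-1}y_i^{(\m)}$. This is an ordered word times a sign and a power of $q$. By \cite[III.2]{Mac},
\begin{equation}\label{HL}
y^*_\m=q^{\kappa(\beta)}\,[\m]_i!\;P_\m(o_iZ;q_i^{-2}).
\end{equation}
Here the Hall--Littlewood polynomial $P_\m$ is the monomial symmetric function of $\m$ plus lower terms. In particular $\N_\beta=\Lambda_\beta$.

We also use the relation
\[
x_{i,k+1}x_{i,l}-q_i^{-2}x_{i,l}x_{i,k+1}=q_i^{-2}x_{i,k}x_{i,l+1}-x_{i,l+1}x_{i,k}.
\]
For $a>a'$ it expresses $x_{i,a}x_{i,a'}-q_i^{-2}x_{i,a'}x_{i,a}$ over $\A$ through products whose indices lie strictly between $a'$ and $a$. This gives \emph{straightening}: a word in color $i$ is a power of $q$ times its ordered rearrangement, plus an $\A$-combination of lower ordered words.

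Make the entries of $\m$ into a poset by declaring $m_a$ smaller than $m_{a'}$ when $m_a+2\le m_{a'}$. By Greene's theorem \cite{Gre}, there is a partition $\tau=\tau(\m)$ with the following property for all $p$. The largest size of a union of $p$ antichains is $\tau_1+\dots+\tau_p$, and the largest size of a union of $p$ chains is $\tau'_1+\dots+\tau_p'$.

\begin{prop}\label{one}
There is a bijection $\m\mapsto b_i(\m)$ from multisets of integers to rigged configurations of color $i$ such that $y_i^{(\m)}\equiv b_i(\m)$ modulo $q\cL$. The shape of $b_i(\m)$ is $\tau(\m)$. The $y_\m^*$ with $n$ entries form an $\A$-basis of $\N_\A\cap\N_{n\alpha_i}$.
\end{prop}

\begin{proof}
The substitution $z\mapsto o_iz$ reduces us to the case $o_i=1$. The bar involution reverses words up to a power of $q$. By straightening and \eqref{HL},
\[
\overline{y^*_\m}\in y^*_\m+\sum_{\m'<\m}\A\,y^*_{\m'}.
\]
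By \cite[Lemma 24.2.1]{Lus} there are bar invariant elements
\[
G_\m\in y^*_\m+\sum_{\m'<\m}q\Z[q]\,y^*_{\m'}.
\]
They lie in $\N_\A\cap\cL$, so they are $\Z$-combinations of the $G(b)$. By \eqref{norm}, $(G_\m,G_\m)\equiv1$ modulo $q$. Hence $G_\m=\varepsilon\,G(b_i(\m))$ for some sign $\varepsilon$ and some $b_i(\m)$. Both families are bases of $\N_\beta$, so $b_i$ is a bijection, and the last assertion follows. Let $\nu$ be the shape of $b_i(\m)$. It remains to prove that $\nu=\tau$ and $\varepsilon=1$.

First we show $\tau\le\nu$. Take $p$ disjoint antichains in $\m$, and complete them by singletons to a division of $\m$ into blocks $s$, with sums $e_s$. Let $\mu$ be the configuration of block sizes. Consider the coefficient of $\prod u_s^{e_s}$ in $(G_\m)_\mu$. A monomial contributing to it has exponents with the same block sums as $\m$. The entries of each block of $\m$ differ by at most one, so these exponents dominate $\m$. By \eqref{HL}, only rearrangements of $\m$ can contribute, and each gives $[\m]_i!$ times a power of $q$. Thus $(G_\m)_\mu\ne0$, and $\mu\le\nu$ by \eqref{tri}. The $p$ antichains therefore have total size at most $\nu_1+\dots+\nu_p$. This proves $\tau\le\nu$.

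Next we divide $\m$ into chains $C_1,C_2,\dots$ of sizes $\tau'_1,\tau'_2,\dots$. Go through the entries in increasing order, and put each into the first chain that can accept it. Fix $p$. The multiplicities $c_r$ of $C_1\cup\dots\cup C_p$ satisfy $c_r=\min(n_r(\m),p-c_{r-1})$. The multiplicities $c_r'$ of any union of $p$ chains satisfy $c'_r\le n_r(\m)$ and $c'_{r-1}+c'_r\le p$. So for each $r$, either $c'_r\le c_r$ or $c'_{r-1}+c_r'\le c_{r-1}+c_r$. Induction on partial sums gives $\sum c'_r\le\sum c_r$. Hence $|C_1|+\dots+|C_p|=\tau_1'+\dots+\tau'_p$, as required.

For a chain $C=\{a_1>\dots>a_r\}$, let $\chi_C$ be the Laurent Schur polynomial with highest weight $(a_1-r+1,\,a_2-r+3,\dots,a_r+r-1)$. Put
\[
F_C=\chi_C(z_1,\dots,z_r)\prod_{a<a'}\bigl(z_a/z_{a'}+z_{a'}/z_a-q_i^2-q_i^{-2}\bigr),
\]
and let $F$ be the shuffle product $F_{C_1}F_{C_2}\cdots$. Each $F_C$ is the monomial symmetric function of $C$ plus lower terms. By \eqref{HL} and straightening, for some integer $e$ we have
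\begin{equation}\label{lead}
F\in q^e\,G_\m+\sum_{\m'<\m}\K\,G_{\m'}.
\end{equation}

In a nonzero term of $F_\mu$, the successive members of a string go to factors $F_{C_p}$ with strictly increasing $p$. By Lemma~\ref{GR}, $F_\mu=0$ unless $\mu\le\tau$. For $\mu=\tau$ only one term survives, in which the $p$-th member of every string goes to $F_{C_p}$. The same statements hold if every $\chi_{C_p}$ is replaced by $1$. In that case two strings $s,t$ contribute a monomial times a quotient of products of binomials of total degree $2\min(k_s,k_t)$. As in Step 3 of Proposition~\ref{lift}, it follows that
\[
\phi_\tau(F)=\eta\prod_p\chi_{C_p}\bigl(q_i^{2p-1-k_s}u_s:\ k_s\ge p\bigr),
\]
where $\eta$ is a sign times a power of $q$ times an $S_\tau$-invariant monomial. Take $q>0$, and take the centers positive and of widely different sizes. Then all the factors of $D_\tau$ are positive, and so are all the factors of the surviving term other than the $\chi_{C_p}$. So the sign is $+$.

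Restrictions and tensor products of representations of general linear groups have nonnegative multiplicities. Hence $\phi_\tau(F)$ is a combination of the $\chi_b$ with coefficients in $\Z_{\ge0}[q^{\pm1}]$. By \eqref{tri}, the expansion of $F$ in the $G(b)$ involves only shapes $\le\tau$, and the coefficients of shape $\tau$ lie in $\Z_{\ge0}[q^{\pm1}]$. By \eqref{lead}, the coefficient of $G(b_i(\m))$ is $\varepsilon q^e$. Thus $\nu\le\tau$. Therefore $\nu=\tau$ and $\varepsilon=1$.
\end{proof}

The riggings of $b_i(\m)$ are thus found by specializing \eqref{HL} to the strings of $\tau(\m)$, dividing by $D_{\tau(\m)}$ and setting $q=0$.

We return to arbitrary weights. Let $\mathcal U_\A\subset\N$ be the $\A$-algebra generated by the divided powers $x_{i,m}^k/[k]_i!$.

\begin{prop}\label{dual}
We have $\N_\A=\{f\in\N\mid(\mathcal U_\A,f)\subset\A\}$.
\end{prop}

\begin{proof}
For the inclusion $\subset$, it suffices to show that $\Omega_{i,m}^kf\in[k]_i!\,\N_\A$ for homogeneous $f\in\N_\A$. Write $Z=Y\sqcup Z'$, where $Y$ consists of $k$ variables of color $i$. Expand $f/\zeta(Y,Z')$ in increasing degree in $Y$, and specialize $Z'$ to a configuration $\mu$. The result has the form $[\mu]!\sum_{\mathbf e}h_{\mathbf e}(Y)u^{\mathbf e}$. Each $h_{\mathbf e}\in\Lambda_{k\alpha_i}$ satisfies the divisibility conditions defining $\N_\A$, because $f$ does. Moreover
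\[
(\Omega_{i,m}^kf)_\mu=[\mu]!\sum_{\mathbf e}(x_{i,m}^k,h_{\mathbf e})\,u^{\mathbf e}.
\]
By Proposition~\ref{one} and \eqref{norm}, $(x_{i,m}^k,h_{\mathbf e})\in[k]_i!\,\A$.

Conversely, let $f\in\N_\beta$ pair integrally with $\mathcal U_\A$. We use induction on $\sum n_i$, the case $\beta=0$ being clear. Choose $i$ with $n_i>0$. By Lemma~\ref{expand} and \eqref{norm},
\[
f/\zeta(Z_i,Z\setminus Z_i)=\sum_\m y^*_\m(Z_i)\,f'_\m(Z\setminus Z_i),\qquad (h,f'_\m)=(y_i^{(\m)}h,f).
\]
By induction $f_\m'\in\N_\A$. Now specialize to $\nu$ and multiply by the denominator.
\end{proof}

\section{Imaginary crystal lattices and imaginary crystal bases}

We no longer assume \eqref{D}. We use the axioms of \cite{CFM15}, with the operators of Section 3. An \emph{imaginary crystal lattice} is a free $\A_0$-submodule $L$ which spans $\N$, is the sum of its weight components, and is stable under all $\tx_{i,m}$ and $\tO_{i,m}$. An \emph{imaginary crystal basis} is a pair $(L,B)$, with $L$ such a lattice, satisfying:
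\begin{enumerate}[(i)]
\item $B$ is a $\Q$-basis of $L/qL$ consisting of weight vectors;
\item $\tx_{i,m}B$ and $\tO_{i,m}B$ are contained in $\pm B\cup\{0\}$;
\item $\tx_{i,m}\tO_{i,m}b=\tO_{i,m}\tx_{i,m}b$ for all $b\in B$ with $\tx_{i,m}b\ne0$ and $\tO_{i,m}b\ne0$.
\end{enumerate}
We call it \emph{strict} if moreover $\tx_{i,m}B\subset B$ and $\tO_{i,m}B\subset B\cup\{0\}$, and for $b,b'\in B$ one has $\tx_{i,m}b=b'$ exactly when $\tO_{i,m}b'=b$.

Let $b\in\B$, and let $b_i(\m)$ be its part of color $i$. Define $b^{+(i,m)}\in\B$ as follows. Replace $b_i(\m)$ by $b_i(\m\cup m)$. Keep every string $t$ of another color, and change its rigging so that
\[
J_t-\sum_{s:\ i_s=i}N_{st}
\]
is unchanged. Define $b^{-(i,m)}$ in the same way using $\m\setminus m$, and put $b^{-(i,m)}=0$ if $m\notin\m$.

\begin{thm}\label{main}
The algebra $\N$ has an imaginary crystal lattice if and only if \eqref{D} holds. In that case:
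\begin{enumerate}[(1)]
\item The pair $(\cL,\B)$ is an imaginary crystal basis, orthonormal at $q=0$, and
\[
\tx_{i,m}b=\pm\,b^{+(i,m)},\qquad\tO_{i,m}b=\pm\,b^{-(i,m)}.
\]
\item If the Dynkin diagram is bipartite, all these signs are $+$. Then $(\cL,\B)$ is strict, and $\B$ is the set of classes of the elements $\tx_{i_1,m_1}\cdots\tx_{i_r,m_r}1$.
\item The elements $\tx_{i_1,m_1}\cdots\tx_{i_r,m_r}1$ span $\cL$ over $\A_0$. Every imaginary crystal lattice is a scalar multiple of $\cL$.
\item The map $\N_\A\cap\cL\cap\overline\cL\to\bigoplus_{b\in\B}\Z b$ is bijective. The preimages $G(b)$ of the elements of $\B$ form an $\A$-basis of the dual $\N_\A$ of $\mathcal U_\A$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume \eqref{D}. By Corollary~\ref{stable} and Theorem~\ref{global}, $\cL$ is an imaginary crystal lattice. By Proposition~\ref{ortho}, $\B$ is orthonormal. Part (4) follows from Theorem~\ref{global} and Proposition~\ref{dual}.

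\emph{Proof of (1) and (2).} Order $I$ with $i$ least. For a tuple of multisets $(\m^j)_{j\in I}$, let $X$ be the product of the $y_j^{(\m^j)}$ in increasing order of $j$. As a function, $X=\Delta\prod_jy_j^{(\m^j)}(Z_j)$. By Proposition~\ref{one} and \eqref{ratio},
\begin{equation}\label{X}
\Phi(X)=\prod_j\chi_{b_j(\m^j)}\prod_{i_s<i_t,\ i_s\sim i_t}(\epsilon_{i_si_t}u_t)^{N_{st}}.
\end{equation}
Up to sign, the last product adds $\sum_{i_s<i_t}N_{st}$ to the rigging of each string $t$. In the bipartite case $\epsilon_{i_si_t}=o_{i_t}$, so there is no sign. These shifts depend only on the shape. Hence the classes of the elements $X$ run exactly once through $\B$, up to these signs. In particular $\B$ consists of weight vectors.

The factors of $X$ after the first have no variable of color $i$. So $\tx_{i,m}$ acts on $X$ by adding $m$ to $\m^i$. Likewise $\tO_{i,m}$ removes $m$ from $\m^i$, or gives zero if $m\notin\m^i$. Also each $X$ is obtained from $1$ by applying operators $\tx_{j,r}$. Now (1) and (2) follow from \eqref{X}.

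\emph{Proof of (3).} The weight spaces have infinite rank, so Nakayama's lemma does not apply directly. Let $\cL_{\beta,d}$ be the component of $\cL\cap\N_\beta$ of degree $d$, where $n=\sum n_i>0$. We claim that
\begin{equation}\label{gen}
\cL_{\beta,d}\subset\sum_{i,r}\tx_{i,r}P_{i,r}\,\cL.
\end{equation}
The first assertion of (3) follows from this by induction on $n$.

Choose $m>d/n$, and let $T$ be the product of the $P_{i,m}$, $i\in I$, in some order. Let $b\in\B$ have part $b_i(\m)$ in color $i$. Using \eqref{X} with $i$ least, we see that $P_{i,m}b=b$ if all entries of $\m$ are at least $m$, and $P_{i,m}b=0$ otherwise. Now $\chi_{b_i(\m)}$ has degree $|\m|$, and $D_\nu$ has nonnegative degree. So an element $b$ of weight $\beta$ fixed by all the $P_{i,m}$ has degree at least $mn>d$. Therefore $T\cL_{\beta,d}\subset q\cL_{\beta,d}$.

For $R\ge m+n$, let $H_R$ be the space of elements of $\N_\beta$ of degree $d$ in which all exponents are at most $R$. It is finite dimensional. For $r<m$ and $f\in H_R\cap\N^{i,r}$, formula \eqref{low} gives
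\[
x_{i,r}\Omega_{i,r}f=\sum_{z\in Z_i}z^rf_r(Z\setminus z)\,\frac{\zeta(z,Z\setminus z)}{\zeta(0,Z\setminus z)}.
\]
At infinity each summand has degree at most $r+n\le R$ in $z$, and at most $R$ in every other variable. So $x_{i,r}\Omega_{i,r}$ preserves $H_R\cap\N^{i,r}$. By \eqref{boson}, the restriction of $P_{i,r+1}$ to $\N_\beta\cap\N^{i,r}$ is a polynomial in $x_{i,r}\Omega_{i,r}$. Composing these projections, we see that $P_{i,m}$ preserves $H_R$.

Thus $T$ maps the finitely generated $\A_0$-module $H_R\cap\cL$ into $q(H_R\cap\cL)$, and $1-T$ is invertible on it. Letting $R$ grow, we obtain
\[
\cL_{\beta,d}=(1-T)\cL_{\beta,d}\subset\sum_i(1-P_{i,m})\cL.
\]
Finally, $(1-P_{i,m})\cL$ is spanned by the elements $y_i^{(\m)}h$, where $\m\neq\emptyset$ has entries less than $m$ and $h\in\cL\cap\N^{i,m}$. Such an element equals $\tx_{i,r}P_{i,r}(y_i^{(\m\setminus r)}h)$ with $r=\min\m$. This proves \eqref{gen}.

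Let $L$ be another imaginary crystal lattice. After scaling, its component in $\N_0$ is $\A_0$, and then $L\supset\cL$. Suppose that a weight vector $f\in L$ is not in $\cL$. Then $q^rf\in\cL\setminus q\cL$ for some $r>0$. Expand its class in the classes of the elements $X$, and pick one with nonzero coefficient. Removing the entries of this $X$ color by color defines a product of operators $\tO$. It sends $X$ to $1$ and kills the other such elements of the same weight. So it sends $f$ to $q^{-r}$ times a unit of $\A_0$, a contradiction.

\emph{Necessity of \eqref{D}.} Let $i\sim j$, and suppose that neither of $d_i,d_j$ divides the other. Put
\[
c=-d_{ij},\qquad \ell=\operatorname{lcm}(d_i,d_j),\qquad k=\ell/d_i,\qquad l=c/d_j.
\]
By \eqref{HL}, a divided power of $x_{i,0}$ or $x_{j,0}$ is the constant function $1$. Hence
\[
f=\tx_{j,0}^{\,l}\,\tx_{i,0}^{\,k}\,1=\zeta(Z_j,Z_i).
\]
Suppose that an imaginary crystal lattice exists. Its component in $\N_0$ is free of rank one. So every scalar obtained from $f$ by applying operators $\tO$ lies in $\A_0$. Applying Lemma~\ref{expand} twice, we get
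\[
\frac{\zeta(Z_j,Z_i)}{\zeta(Z_i,Z_j)}=\sum_{\m,\m'}a_{\m\m'}\,y_i^{(\m)}(Z_i)\,y_j^{(\m')}(Z_j),\qquad a_{\m\m'}\in\A_0,
\]
with finitely many terms in each degree in $Z_i$.

Specialize $Z_i$ and $Z_j$ to single strings $s$ and $t$. Condition \eqref{D} is vacuous for one color, so Section 5 shows that the specializations of $y_i^{(\m)}$ and $y_j^{(\m')}$ have coefficients in $\A_0$. Hence the rational function $\zeta(t,s)/\zeta(s,t)$ has its Taylor series in $\A_0[[u_s/u_t]]$. Such a series converges $q$-adically at $u_s/u_t=q^r$ for every $r>0$. So the function has no pole along $u_t=q^hu_s$ with $h<0$.

By \eqref{zst}, its order along that divisor is $|E_{h+c}|-|E_{h-c}|$. Take $h=d_i+d_j-\ell$. This is negative, because $\ell/d_i$ and $\ell/d_j$ are coprime and both at least $2$. We have $h-c=\min X_s-\max X_t$, so $|E_{h-c}|=1$. On the other hand, $|E_{h+c}|$ counts the solutions of
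\[
d_ia+d_ja'=c,\qquad 0\le a<k,\quad 0\le a'<l.
\]
In any solution $\ell$ divides $d_ia$, which forces $a=0$ and then $a'=l$. So there are no solutions. The order is therefore $-1$, a contradiction.
\end{proof}

Recall from \cite{CFM15,AFM24} that the objects of the category $\mathcal O^q_{\mathrm{red,im}}$ are direct sums of simple modules $\tilde M_q(\lambda)$. The Kashiwara operators act on such a sum one summand at a time.

\begin{cor}\label{verma}
Let $\widehat{\mathfrak g}$ be any untwisted affine Lie algebra and $\lambda$ an integral weight of level zero. Then $(\cL v_\lambda,\B v_\lambda)$ is a strict imaginary crystal basis of $\tilde M_q(\lambda)$, and its crystal graph is connected. The lattice is unique up to a scalar, and the basis lifts to the global basis $\{G(b)v_\lambda\mid b\in\B\}$. Every object of $\mathcal O^q_{\mathrm{red,im}}$ has a strict imaginary crystal basis and a global basis.
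\end{cor}

\begin{proof}
A Cartan matrix of finite type satisfies \eqref{D}, and its diagram has no cycles. Apply Theorem~\ref{main} through the identification in \S\ref{fin}, and take direct sums.
\end{proof}

\begin{rem}\label{lin}
Apart from the signs $o_i^m$, Lin's operators are $\tx_{i,m}P_{i,m}$ and $\tO_{i,m}P_{i,m}$. The first conjecture of \cite{Lin} asserts that they generate a crystal basis. It is stated with an additional commutative tensor factor on which the operators act trivially, and the form on the current algebra is taken there to be nondegenerate. We therefore read it as a statement about $\N$, with zero classes discarded.

By \eqref{X} and \eqref{gen}, this statement holds up to signs under \eqref{D}. It holds exactly if, in addition, the diagram is bipartite and the generators are rescaled by $o_i^m$. If \eqref{D} fails, so does the statement, because Lemma~\ref{expand} and the last part of the proof above remain valid with Lin's operators.

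The bipartite hypothesis is also necessary. For $i\sim j$ we have $x_{i,k+1}x_{j,l}\equiv-x_{j,l+1}x_{i,k}$ modulo $q\cL$. If rescaling the generators by signs $\sigma_{i,m}$ removes all signs, then $\sigma_{i,1}\sigma_{i,0}=-\sigma_{j,1}\sigma_{j,0}$ for all $i\sim j$. This is impossible on an odd cycle.

We make no claim about Lin's second conjecture, which concerns a completion.
\end{rem}

\end{document}
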